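\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{assumption}{Assumption}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oa}{\mathsf{a}}
\newcommand{\ob}{\mathsf{b}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Fibonacci phyllotaxis by disk stacking]{Fibonacci phyllotaxis and the golden angle\\ for the disk-stacking model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Schwendener's model of plant growth, disks are laid one at a time on a cylinder, each in the lowest free position. We prove that if the diameters decrease slowly and regularly, then the stack grown from a single disk passes through every pair of consecutive Fibonacci numbers, and the angle between successive disks converges to the golden angle. We also prove that equal disks stacked on any sufficiently narrow cone form Fibonacci spirals forever. The first result combines an averaging argument with a one-sided estimate showing that each change of the spiral counts erases part of the accumulated irregularity. The second rests on an exactly conserved convexity.
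\end{abstract}

\maketitle

\section{Introduction}

The leaves, scales and florets of many plants are arranged along two families of spirals, called \emph{parastichies}. The numbers of spirals in the two families are usually consecutive Fibonacci numbers, and the angle between successive organs is then close to the golden angle, about $137.5^\circ$. Explanations have been based on contact pressure \cite{Ad}, energy minimization \cite{Le}, iterated placement rules \cite{DC,Mi} and pattern-forming partial differential equations; see the survey \cite{PSN}. One of the oldest models is the \emph{disk stacking} of Schwendener \cite{Sc}. The stem is a cylinder, the organs are disks whose size relative to the stem decreases, and each new disk takes the lowest place available.

The static side of this model is classical. Van Iterson \cite{vI} found that the lattice packings of equal disks on a cylinder form a tree of curves. Along one branch the parastichy numbers run through the Fibonacci sequence and the angle tends to the golden angle. This explains the phenomenon only if a growing pattern actually stays close to a lattice and follows that branch. Turing \cite{Tu} isolated an assumption of this kind as his \emph{hypothesis of geometrical phyllotaxis}.

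The rigorous dynamical results that we know of concern a \emph{fixed} value of the size parameter. Kunz \cite{Ku} and Atela, Gol\'e and Hotton \cite{AGH} study steady states of models in which organs appear at prescribed intervals, and \cite{AGH} proves their stability and describes their bifurcation diagram. For equal disks on a cylinder, Atela and Gol\'e \cite{AG} show that lattices belong to large families of periodic orbits, the rhombic tilings, and Gol\'e and Douady \cite{GD} analyze the convergence of stacks started from a chain of three disks. For varying size, Fibonacci transitions are seen in many simulations \cite{At,DC,GDD,Sw}. They have a geometric explanation, on which we build: once the top layer of the stack is flat enough, triangles of disks form on its flatter family of edges, and the counts $(m,n)$ become $(n,m+n)$; see \cite{AG,GDD,Mi}. This explanation requires the top layer to be regular enough at each transition. To our knowledge it has remained open to prove that the regularity survives, so that the stack passes through all the Fibonacci pairs and its angle converges.

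The usual theory of slowly moving stable equilibria does not apply here. Lattices are only neutrally stable, and shrinking the disks can amplify their irregularities. The dynamics is not differentiable at the transitions, and the number of relevant disks grows without bound. We show that between two transitions the irregularities of the two families of spirals evolve almost independently, because each family feels only an average over the other. We then show that a transition straightens the family that survives it, while the new family inherits only the irregularity of the one that disappears. Two consecutive transitions therefore erase the past.

To be precise, consider the cylinder $\C/\Z$ with its flat distance, and call $\im z$ the height of $z$. Fix diameters $D_0>D_1>\cdots>0$ with $D_0\in[0.6,0.9]$.

\begin{defn}\label{def:stack}
A \emph{stack} is a sequence $(z_k)_{k\ge0}$ in $\C/\Z$ such that $z_0=0$ and, for $k\ge1$, the point $z_k$ has minimal height in the set
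\[
\Big\{z:\ \im z\ge\im z_{k-1},\quad \dist(z,z_l)\ge\tfrac12(D_k+D_l)\ \text{ for all } l<k\Big\}.
\]
Points of this set are called \emph{admissible}, and ties are broken arbitrarily. Disk $k$ has center $z_k$ and diameter $D_k$. We denote by $\cP_k$ the set of $j\ge1$ such that disks $k$ and $k-j$ are tangent.
\end{defn}

The restriction on the height keeps small disks out of holes left far below. Where $\cP_k=\{m,n\}$, the lines of contact form $m$ spirals of one family and $n$ of the other. Let $\ep_k:=\log(D_k/D_{k+1})$. We assume that the diameters vary slowly and regularly.

\begin{assumption}[S]
For all $k\ge0$, we have $\ep_k\le\ep_*D_k^4$.
\end{assumption}

\begin{assumption}[R]
For all $k\ge0$, we have $|\ep_{k+1}-\ep_k|\le K\ep_k^2$.
\end{assumption}

We next recall the Fibonacci branch of van Iterson's tree. Let $F_{-1}=1$, $F_0=0$ and $F_{s+1}=F_s+F_{s-1}$, and set
\[
\ell_s(\zeta):=F_s\zeta-F_{s-2},\qquad d_s:=(F_s^2+F_sF_{s+1}+F_{s+1}^2)^{-1/2}.
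\]
For $s\ge1$ and $D$ in a neighborhood of $[d_s,d_{s-1}]$, let $\zeta_s(D)$ be the point of the upper half-plane where the circles $|\ell_s|=D$ and $|\ell_{s+1}|=D$ meet. Put $\zeta(D):=\zeta_s(D)$ on $[d_s,d_{s-1}]$, and $\Lambda(D):=\Z+\zeta(D)\Z$. As a fraction of a turn, the golden angle is $\zeta_\infty:=(3-\sqrt5)/2$. The elementary facts that we need about these lattices are listed below and proved in the appendix. We write $\langle\cdot,\cdot\rangle$ for the real scalar product on $\C$.

\begin{ppn}\label{ppn:lattice}
Let $s\ge1$, $m=F_s$, $n=F_{s+1}$ and $D\in[d_s,d_{s-1}]$. Let $\psi$ be the angle between $u=\ell_s(\zeta_s(D))$ and $v=\ell_{s+1}(\zeta_s(D))$. The following hold with absolute constants $c,C>0$.

\noindent
{\rm(a)} The pair $u,v$ is a basis of $\Lambda(D)$, with $nu-mv=(-1)^s$ and
\begin{equation}\label{eq:lattice}
\begin{aligned}
D^{-2}&=m^2+n^2-2mn\cos\psi, & \im\zeta(D)&=D^2\sin\psi,\\
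(-1)^s\re u&=D^2(n-m\cos\psi), &\quad (-1)^s\re v&=-D^2(m-n\cos\psi).
\end{aligned}
\end{equation}
As $D$ decreases, $\psi$ increases from $\pi/3$ to $2\pi/3$, and $1\le|d\psi/d\log D|\le C$.

\noindent
{\rm(b)} The map $\zeta(\cdot)$ is well defined and continuous, with $|d\zeta/d\log D|\le CD^2$ and $|\zeta(D)-\zeta_\infty|\le CD^2$.

\noindent
{\rm(c)} A vector of $\Lambda(D)$ of positive height and length less than $\sqrt3D$ is one of $u$, $v$, $u+v$, $v-u$.

\noindent
{\rm(d)} If $D\le d_2$, then
\begin{equation}\label{eq:opposed}
\max\big\{\im e,\ -\langle e,u\rangle/D,\ -\langle e,v\rangle/D\big\}\ge c|e|,\qquad e\in\C.
\end{equation}
Moreover, if $z\in\C$ is at distance $r$ from $\Lambda(D)$, then some $\lambda\in\Lambda(D)$ satisfies
\begin{equation}\label{eq:cover}
\im\lambda\le\im z-cr,\qquad |z-\lambda|\le D-cr.
\end{equation}
\end{ppn}

\begin{defn}\label{def:follow}
A numbered family of disks \emph{follows the Fibonacci branch with precision} $(\delta_k)$ if, for all $k,s\ge1$:

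\noindent
(i) $\dist(z_k-z_{k-1},\zeta(D_k))\le\delta_k$;

\noindent
(ii) if $(1+\delta_k)d_s\le D_k\le(1-\delta_k)d_{s-1}$, then $\cP_k=\{F_s,F_{s+1}\}$;

\noindent
(iii) if $|D_k/d_s-1|\le\delta_k$, then $F_{s+1}\in\cP_k\subseteq\{F_s,F_{s+1},F_{s+2}\}$.
\end{defn}

Our main result is the following.

\begin{thm}[Fibonacci numbers and the golden angle]\label{thm1}
For every $K<\infty$ there exist $\ep_*>0$ and $C<\infty$ such that, under Assumptions {\rm(S)} and {\rm(R)}, $D_k\to0$ and the stack is unique up to the reflection $z\mapsto-\bar z$. One of the two stacks follows the Fibonacci branch with precision $\delta_k=C\ep_kD_k^{-2}$. In particular, its parastichy numbers are successively $(1,1),(1,2),(2,3),(3,5),\dots$, and
\[
\dist(z_k-z_{k-1},\zeta_\infty)\le CD_k^2\qquad\text{for all }k\ge1.
\]
\end{thm}

\begin{rmk}\label{rmk:finite}
The theorem applies to $D_k=D_0(1+\delta k)^{-b}$ for any $b\in(0,1/4]$ and all small $\delta>0$. It also applies for as long as the assumptions hold, since any finite sequence can be prolonged by $\ep_{k+1}=\ep_ke^{-4\ep_k}$, at the cost of replacing $K$ by $\max(K,4)$. It thus covers $D_k=\mathsf D(\delta k)$, $0\le k\le1/\delta$, for any positive $C^2$ profile $\mathsf D$ on $[0,1]$ with $\mathsf D(0)\in[0.6,0.9]$ and $\mathsf D'<0$, once $\delta$ is small. For $D_k=D_0e^{-\delta k}$ it gives all Fibonacci pairs up to order $\delta^{-1/4}$.
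\end{rmk}

In a second classical version of the model the disks keep their size and the stem widens. Consider the flat cone obtained by gluing the sides of a sector of angle $\omega$. Stack disks of diameter one as in Definition~\ref{def:stack}, where height now means distance from the apex. We identify the cone without its apex with $\C/\Z$ through $z\mapsto e^{-i\omega z}$, and write $D_k$ for the reciprocal of the circumference at $z_k$. The first disk is placed at any point with $D_0\in[0.6,0.9]$. Here $D_k$ decays like $k^{-1/2}$, much faster than Assumption~(S) allows.

\begin{thm}[Fibonacci spirals on a cone]\label{thm2}
There exist $\omega_*>0$ and $C<\infty$ such that, for every $\omega\in(0,\omega_*]$, the set of disks of the stack is unique up to reflection. After a reflection if necessary, the disks can be numbered so that they follow the Fibonacci branch with precision $C\omega$.
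\end{thm}

The numbering in Theorem~\ref{thm2} is read off from the spirals and need not be chronological.

We prove Theorem~\ref{thm1} in Section~\ref{sec:cyl} and Theorem~\ref{thm2} in Section~\ref{sec:cone}.

\section{Proof of Theorem \ref{thm1}}\label{sec:cyl}

We construct an auxiliary sequence $(Z_k)$ in $\C$ by prescribing its contacts, show that it stays close to the lattices $\Lambda(D_k)$, and then identify it with the stack.

Constants $c,C$, including those implicit in $O(\cdot)$ and $\asymp$, depend only on $K$. In particular they do not depend on the parameters $A,B$ below. A term $o(1)$ tends to zero with $\ep_*$, uniformly in $k$ and $s$, for fixed $K,A,B$. Set $\kappa_k:=\ep_kD_k^{-2}$. By (R), $|\log\ep_{k+1}-\log\ep_k|\le2K\ep_k$, hence
\[
|\log(\ep_k/\ep_l)|\le2K|\log(D_k/D_l)|.
\]
If $D_k$ had a positive limit, then $\ep_k$ would be bounded below, which is absurd. So $D_k\to0$. Given $s\ge2$, we write
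\[
m=F_s,\quad n=F_{s+1},\quad \tau_s=\min\{k:D_k\le d_s\},\quad \ep=\ep_{\tau_s},\quad\kappa=n^2\ep.
\]
The integers $m,n$ are coprime, $n/2\le m<n$, and $nd_s\asymp1$. Whenever $D_k,D_l\in[d_s/4,4d_s]$,
\begin{equation}\label{eq:slow}
\ep_k\asymp\ep,\qquad\kappa_k\asymp\kappa,\qquad|\ep_k-\ep_l|\le C|k-l|\ep^2,\qquad n^2\kappa=o(1).
\end{equation}

For a sequence $(Z_k)$ define the edges and gaps
\[
e^s_k:=Z_k-Z_{k-F_s}-F_{s-2},\qquad g^s_k:=|e^s_k|-\tfrac12(D_k+D_{k-F_s}).
\]
When $s$ is fixed we write $u_k,v_k,w_k$ for $e_k^s,e_k^{s+1},e_k^{s+2}$. They satisfy
\begin{equation}\label{eq:quad}
w_k=u_k+v_{k-m}=v_k+u_{k-n}.
\end{equation}
We say that there is an \emph{$s$-front} at time $k$ if $g^s_l=0$ for $k-n<l\le k$ and $g_l^{s+1}=0$ for $k-m<l\le k$ (compare the fronts of \cite{AG}). The corresponding $n$ vectors $u_l$ and $m$ vectors $v_l$ are its edges. Let $\oa_k$ and $\ob_k$ be the oscillations of their arguments $\alpha_l=\arg u_l$ and $\beta_l=\arg v_l$, respectively. Let $\rho_kD_k$ be the largest distance of an edge from its lattice value, $\ell_s(\zeta_s(D_k))$ or $\ell_{s+1}(\zeta_s(D_k))$.

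There is a small $c_0>0$ such that, if $(1-c_0)d_s\le D_k\le(1+c_0)d_{s-1}$, then
\begin{equation}\label{eq:closing}
\rho_k\le2c_0\quad\Longrightarrow\quad\rho_k\le C(\oa_k+\ob_k+\kappa).
\end{equation}
Indeed, summing over the edges of the front gives the telescoping identity $\sum u_l-\sum v_l=(-1)^s$. Hence
\[
D_k(ne^{i\alpha_k}-me^{i\beta_k})=(-1)^s+O(\oa_k+\ob_k+n\ep).
\]
As a function of the two angles, the left side equals $(-1)^s$ at the lattice angles. Its Jacobian there has modulus $mnD_k^2\sin\psi\ge c$, and its first and second derivatives are bounded. This gives \eqref{eq:closing}.

The sequence is continued in two ways. A \emph{rhombic step} chooses $Z_k$ so that
\begin{equation}\label{eq:rhombic}
g_k^s=g_k^{s+1}=0,
\end{equation}
and a \emph{transition step} chooses $Z_k$ so that
\begin{equation}\label{eq:transition}
g_k^{s+1}=0,\qquad\min\{g_k^s,g_k^{s+2}\}=0.
\end{equation}
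In both cases we take the solution with $v_k$ close to $v_{k-m}$. The next two lemmas hold for fixed $A,B$ and small enough $\ep_*$.

\begin{lem}[averaging]\label{lem:avg}
Let $s\ge2$ and $B\ge1$. Suppose that at a time $k_0$ with $|D_{k_0}/d_{s-1}-1|\le c_0$ there is an $s$-front with $\oa_{k_0},\ob_{k_0}\le B\kappa$ and $\rho_{k_0}\le c_0$. Then rhombic steps can be made up to time $\tau_s$, and for $k_0\le k\le\tau_s$,
\[
\oa_k\le C(\oa_{k_0}+\kappa),\qquad\ob_k\le C(\ob_{k_0}+\kappa),\qquad\rho_k\le CB\kappa.
\]
\end{lem}

\begin{lem}[erasure]\label{lem:erase}
Let $s\ge2$ and $B\ge1$, let $A\ge CB$ be an integer, and put $k_s^\pm=\tau_s\pm An^2$. Suppose that at time $k_s^-$ there is an $s$-front with oscillations $\oa,\ob\le B\kappa$ and $\rho_{k_s^-}\le c_0$. Then transition steps can be made up to time $k_s^+$. The edges of the initial front and all the new $u_k,v_k,w_k$ are within $CA\kappa d_s$ of their values in $\Lambda(d_s)$. At time $k_s^+$ there is an $(s+1)$-front, whose oscillations $\oa',\ob'$ satisfy
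\[
\oa'\le C\kappa,\qquad\ob'\le C(\oa+\kappa).
\]
\end{lem}

The essential point is that $\ob$ does not appear in the last display. We first deduce the theorem, and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: construction.} Put $Z_0=0$ and
\[
Z_k=Z_{k-1}+\tfrac12+ih_k,\qquad h_k=\tfrac12\sqrt{(D_k+D_{k-1})^2-1},
\]
so that $g^1_k=g^2_k=0$. We use this formula before the first time $k_1\ge2$ at which it would give $g_k^3<0$, and call these times phase~$1$. The function $\sqrt{4D^2-1}-D$ is increasing with a simple zero at $d_1$, so $D_{k_1}=d_1+O(\ep_{k_1})$. At time $k_1$ we slide the proposed point counterclockwise along the circle $g^2_{k_1}=0$ until $g^3_{k_1}=0$. It moves by $O(\ep_{k_1})$. We obtain a $2$-front with $\oa_{k_1},\ob_{k_1},\rho_{k_1}=O(\ep_{k_1})$, and $\re(Z_{k_1}-Z_{k_1-1})<1/2$.

For $s=2,3,\dots$ we now make rhombic steps up to time $k_s^-$ (phase $s$), and then transition steps up to time $k_s^+$ (transition $s$). The time $k_1$ is counted in phase~$2$. By Lemma~\ref{lem:erase}, each phase starts with $\oa\le C\kappa$. By Lemma~\ref{lem:avg}, $\oa\le C'\kappa$ throughout that phase. The same lemmas then give $\ob\le C''\kappa$ throughout the next phase. None of these constants depends on $A$ or $B$. We may therefore fix $B$ larger than all of them, then $A$ large, and then $\ep_*$ small. By induction the lemmas apply for every $s$. From now on constants may depend on $A$, except where $A$ is displayed.

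We record one property of phase $2$, in which $u_k=Z_k-Z_{k-1}$. Formula \eqref{eq:kick} below, together with \eqref{eq:lattice}, gives for $k>k_1$
\begin{align*}
\re(u_k-u_{k-2})&=-\ep_kD_k^2\big[2(2-\cos\psi)+(2\cos\psi-1)+o(1)\big]\\
&=-(3+o(1))\ep_kD_k^2.
\end{align*}
Consequently,
\begin{equation}\label{eq:hand}
\re(Z_k-Z_{k-1})<1/2\quad\text{throughout phase }2.
\end{equation}

\emph{Step 2: comparison with the lattice.} We claim that, with $J_k=\lceil20/D_k\rceil$,
\begin{equation}\label{eq:position}
|Z_k-Z_{k-j}-j\zeta(D_k)|\le C\kappa_k=o(D_k^2),\qquad1\le j\le\min(k,J_k).
\end{equation}
This is clear in phase $1$. Let $k$ belong to phase or transition $s\ge2$. By the two lemmas and Proposition~\ref{ppn:lattice}(b), the last $n$ vectors $u_l$ and the last $m$ vectors $v_l$ are within $C\kappa D_k$ of their values in $\Lambda(D_k)$. Since $m,n$ are coprime, these edges form a single cycle through the last $m+n$ indices. Summing along it gives \eqref{eq:position} for $j<m+n$. Adding up boundedly many such estimates, and using Proposition~\ref{ppn:lattice}(b) again, proves the claim. In particular $\im(Z_k-Z_{k-1})\ge D_k^2/2$, so both the centers and the tops of the disks rise with $k$.

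\emph{Step 3: contacts.} By Step 2, the disks of index at most $k-J_k$ lie strictly below disk $k$. For the others, \eqref{eq:position} and Proposition~\ref{ppn:lattice}(c) show that in phase $s\ge2$ a contact or overlap can occur only along $e_k^{s-1},\dots,e_k^{s+2}$. In phase $s=1$ and in transition $s$, it can occur only along $e_k^s,e_k^{s+1},e_k^{s+2}$, whose gaps are non-negative by construction. In phase $1$, moreover, $g_k^3>0$ when $D_k\ge d_1+C\ep_k$.

In phase $s\ge2$ we have $D_k\ge(1+cA\kappa)d_s$, so the lattice vector $u+v$ has length $2D_k\cos(\psi/2)\ge(1+cA\kappa)D_k$. By \eqref{eq:quad}, $w_k$ is within $CB\kappa D_k$ of it. Thus $g_k^{s+2}>0$ when $A/B$ is large. For $s\ge3$ the same argument applies to $e_k^{s-1}=v_k-u_{k-n+m}$, because $|v-u|=2D_k\sin(\psi/2)$ and $D_k\le(1-cA\kappa)d_{s-1}$. It gives $g_k^{s-1}>0$. For $s=2$, the inequality $g_k^1>0$ is \eqref{eq:hand}.

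So the disks centered at $Z_k$ do not overlap, and they follow the Fibonacci branch with precision $C\kappa_k$.

\emph{Step 4: identification.} Suppose that $z_l=Z_l$ mod $1$ for all $l<k$. By Steps 2 and 3, $Z_k$ is admissible. Let $z$ be admissible with $\im z\le\im Z_k$. In phase $1$, the constraint from disk $k-1$ alone forces $z=Z_k$.

In phase $2$, measure real parts from $Z_{k-1}$. Then $Z_k$ has real part $a<1/2$, and $Z_{k-2}+1$ has real part $b\ge1/2$, with equality only if $k=k_1$. Disk $k$ touches both of these disks. Since $\im Z_{k-1}\le\im z\le\im Z_k$, avoiding disk $k-1$ forces $\re z\in[a,1-a]$ mod $1$, and therefore $|\re z-b|\le b-a$. Avoiding disk $k-2$ then forces equality here, and $\im z=\im Z_k$. So $z=Z_k$, except that for $k=k_1$ its mirror image is also possible. The reflection $z\mapsto-\bar z$ exchanges these two points and fixes all earlier disks.

For all later $k$, put $D=\min(D_k,d_2)$ and $r=\dist(z-Z_k,\Lambda(D))$. The estimate \eqref{eq:position} also holds with $\zeta(D)$, and $|D_{k-j}-D|\le C\kappa_k$ for $0\le j\le J_k$. If $r>0$, then \eqref{eq:cover}, applied to $z-Z_k$, yields a point $\lambda=-j\zeta(D)$ mod $1$ with $1\le j\le\min(k,J_k)$. It follows that
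\[
\dist(z,Z_{k-j})\le D-cr+C\kappa_k.
\]
As $z$ is admissible, $r\le C\kappa_k=o(D^2)$. The height of $z-Z_k$ lies between $-\im\zeta(D)-o(D^2)$ and $0$, so its nearest lattice point is $0$ or $-\zeta(D)$ mod $1$. In the second case $z$ would lie inside disk $k-1$. Hence $z=Z_k+e$ with $|e|=o(D)$ and $\im e\le0$.

Disk $k$ touches two earlier disks, along $(u_k,v_k)$ or along $(v_k,w_k)$, and this pair is within $o(D)$ of a pair satisfying \eqref{eq:opposed}. If $e\neq0$, then one of the two contact vectors has scalar product at most $-c|e|D$ with $e$, and adding $e$ shortens it. This contradicts admissibility, so $z=Z_k$.

The stack is thus $(Z_k)$ or its mirror image. The last assertion of the theorem follows from Proposition~\ref{ppn:lattice}(b), since $\kappa_k\le\ep_*D_k^2$.
\end{proof}

It remains to prove Lemmas~\ref{lem:avg} and \ref{lem:erase}. The key input for the latter concerns a max-plus recursion. Its differences obey \eqref{eq:EO}, which has the form of an Engquist--Osher scheme \cite{EO}, and \eqref{eq:oleinik} is a discrete analogue of Oleinik's one-sided bound \cite{Ol}.

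\begin{lem}\label{lem:maxplus}
Let $m,n$ be coprime with $n/2\le m\le n$, and let $\sigma,\eta>0$. For a fixed real $k_\circ$, write $t=k-k_\circ$ and $\Gamma_k=\sigma t-G_k$, where $G$ is $n$-periodic and $|G|\le\eta$. Suppose that
\begin{equation}\label{eq:maxplus}
Q_k=\max\{Q_{k-m},\,Q_{k-m-n}+\Gamma_k\},\qquad k\in\Z.
\end{equation}
Put $H_k=Q_k-Q_{k-n}$ and $S_k=Q_k-Q_{k-m}$, and assume that $|H_k|\le\eta$ for all sufficiently negative $k$. Then, with $T_0=100(\eta/\sigma+n^2)$:

\noindent
{\rm(a)} $-\eta\le H_k\le3\eta+\sigma n+\frac23\sigma t_+$ and $0\le S_k\le\sigma t_++2\eta$ for all $k$.

\noindent
{\rm(b)} $S_k\ge\sigma t/4$ when $t\ge T_0/2-n$.

\noindent
{\rm(c)} $|H_k-H_{k'}|\le4\sigma n^2$ when $k,k'\ge k_\circ+T_0$ and $|k-k'|\le m+n$.
\end{lem}

\begin{proof}
We have $S_k=(\Gamma_k-H_{k-m})_+$, $H_k=H_{k-m}+S_k-S_{k-n}$ and $\Gamma_{k-n}=\Gamma_k-\sigma n$. Fix $k$, and put
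\[
y_i=H_{k-m-in}+i\sigma n,\qquad y'_i=H_{k-in}+i\sigma n.
\]
The three identities combine to
\begin{equation}\label{eq:EO}
y'_i=\max(y_i,\Gamma_k)+\min(y_{i+1},\Gamma_k)-\Gamma_k.
\end{equation}
Hence $y_i'$ lies between $y_i$ and $y_{i+1}$, and
\begin{equation}\label{eq:between}
\min(y_{i+1},\Gamma_k)\le y'_i\le\max(y_i,\Gamma_k).
\end{equation}

(a) The case $i=0$ shows that $H_k$ lies between $H_{k-m}$ and $H_{k-m-n}+\sigma n$. So $H_k\ge-\eta$ by induction. If $\sigma t\le-2\eta$, then $S_k=0$ and $H_k\le H_{k-m}$, whence $H_k\le\eta$. For $t>-2\eta/\sigma-m-n$, induction now gives
\[
H_k\le\eta+\sigma n+\frac{n}{m+n}(\sigma t+2\eta).
\]
Since $n/(m+n)\le2/3$, the bounds on $H_k$ follow, and so do those on $S_k$.

(b) By (a), $S_k\ge\sigma t/3-4\eta-\sigma n\ge\sigma t/4$ in the stated range.

(c) We show that, for $t\ge T_0$ and $1\le l\le m+n$,
\begin{equation}\label{eq:oleinik}
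\Delta:=H_{k-ln}+l\sigma n-H_k\le3\sigma mn.
\end{equation}
Assume $\Delta>0$. Starting from $(k_0,l_0,a_0)=(k,l,H_k)$, we construct triples $(k_j,l_j,a_j)$ with $l_j\ge1$ and
\[
H_{k_j}\le a_j,\qquad H_{k_j-l_jn}+l_j\sigma n\ge a_j+\Delta.
\]
Given the $j$-th triple, use \eqref{eq:EO} at time $k_j$. Since $y'_0\le a_j$, there is $i\in\{0,1\}$ with $y_i\le a_j$. If $\Gamma_{k_j}>a_j$, then \eqref{eq:between} allows the choice $i=1$, which we make. Similarly there is $i'\in\{l_j,l_j+1\}$ with $y_{i'}\ge a_j+\Delta$, and we choose $i'=l_j$ if $\Gamma_{k_j}<a_j+\Delta$. Set
\[
k_{j+1}=k_j-m-in,\qquad l_{j+1}=i'-i,\qquad a_{j+1}=a_j-i\sigma n.
\]
This triple satisfies the two inequalities, and $l_{j+1}\ge1$ because $y_i<y_{i'}$. At least one of the two conditions on $\Gamma_{k_j}$ always holds, so $l_{j+1}\le l_j$. Both hold, and $l_{j+1}=l_j-1$, whenever $x_j:=\Gamma_{k_j}-a_j$ lies in $(0,\Delta)$. This can therefore happen fewer than $2n$ times.

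On the other hand $k_j\equiv k-jm$ mod $n$, and whatever choices were made,
\[
x_j=\sigma t-H_k-\sigma mj-G_{k-jm}.
\]
Thus $x_{j+n}=x_j-\sigma mn$. For $0\le j<n$, part (a) gives
\[
x_j-\Delta\ge\sigma t/3-4\eta-4\sigma n^2\ge0.
\]
So each of the $n$ residue classes of $j$ contributes at least $\Delta/(\sigma mn)-1$ terms in $(0,\Delta)$. Comparing the two counts proves \eqref{eq:oleinik}.

For $t\ge T_0/2$ both $S_k$ and $S_{k-n}$ are positive, which yields $H_k=H_{k-m-n}+\sigma n$. Therefore $\wt H_k:=H_k-\sigma nk/(m+n)$ has period $m+n$ in that range. By \eqref{eq:oleinik}, $\wt H_{k-ln}-\wt H_k\le3\sigma mn$ for $t\ge T_0$, and $ln$ runs through all residues mod $m+n$. The oscillation of $\wt H$ is thus at most $3\sigma mn$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
Take $s$ even, the odd case being its mirror image. Suppose that $\rho_{k-1}\le2c_0$. Then $\psi_k:=\beta_{k-m}-\alpha_{k-n}$ is bounded away from $0$ and $\pi$. By \eqref{eq:slow}, condition \eqref{eq:rhombic} prescribes
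\[
\frac{|u_k|}{|u_{k-n}|}=1-n\ep_k+O(n^2\ep^2),\qquad\frac{|v_k|}{|v_{k-m}|}=1-m\ep_k+O(n^2\ep^2),
\]
while $u_k-u_{k-n}=v_k-v_{k-m}$ by \eqref{eq:quad}. The two circles are transversal, so there is a solution for which this common difference is $O(n\ep D_k)$. Dividing it by $u_{k-n}$ gives
\[
-n\ep_k+i(\alpha_k-\alpha_{k-n})=e^{i\psi_k}\big[-m\ep_k+i(\beta_k-\beta_{k-m})\big]+O(n^2\ep^2).
\]
Solving for the two increments,
\begin{equation}\label{eq:kick}
\begin{aligned}
\alpha_k-\alpha_{k-n}&=\ep_kf(\psi_k)+O(n^2\ep^2),&\quad f(\psi)&:=\frac{n\cos\psi-m}{\sin\psi},\\
\beta_k-\beta_{k-m}&=\ep_k\tilde f(\psi_k)+O(n^2\ep^2),&\tilde f(\psi)&:=\frac{n-m\cos\psi}{\sin\psi}.
\end{aligned}
\end{equation}
In the relevant range, $f$, $\tilde f$ and their derivatives are $O(n)$.

Regard the front as $n$ angles $\alpha^{(p)}$, indexed by residues mod $n$, and $m$ angles $\beta^{(q)}$, indexed by residues mod $m$. Step $k$ updates the two angles indexed by the residues of $k$. As in the classical averaging method \cite{BM}, we freeze the angles over blocks, here of $mn$ steps. During a block each angle moves by $O(\kappa)$, and $\ep_k$ changes by a factor $1+O(\kappa)$. By the Chinese remainder theorem, each pair $(p,q)$ is updated exactly once. The total change of $\alpha^{(p)}$ over the block starting at time $k$ is therefore
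\[
\ep_k\sum_{q}f\big(\beta^{(q)}-\alpha^{(p)}\big)+O(\kappa^2),
\]
with all angles evaluated at time $k$. The main term is the same $C\kappa$-Lipschitz function of $\alpha^{(p)}$ for every $p$. Hence
\[
\oa_{k+mn}\le(1+C\kappa)\oa_k+C\kappa^2,
\]
and likewise for $\ob$. Each block lowers $\log D_k$ by at least $c\kappa$, so there are at most $C/\kappa$ blocks. Iteration gives the stated bounds on $\oa_k$ and $\ob_k$ for as long as $\rho_k\le2c_0$. They imply $\rho_k\le CB\kappa=o(1)$ by \eqref{eq:closing}. Since $\rho_k$ changes by $O(\kappa)$ within a block, it never exceeds $2c_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:erase}]
Write $d=d_s$, $\zeta=\zeta(d)$ and $k^\pm=k_s^\pm$. Let $u$, $v$, $w=u+v$ be the three vectors of length $d$ in the hexagonal lattice $\Lambda(d)$. Put $E=A^2\kappa^2$. By \eqref{eq:slow} there is a real $k_*=\tau_s+O(1)$ such that, with $t_k=k-k_*$,
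\begin{equation}\label{eq:lengths}
\frac{D_k+D_{k-j}}{2d}=1-\ep\Big(t_k-\frac j2\Big)+O(E)
\end{equation}
for $k^--n<k\le k^+$ and $0\le j\le m+n$.

We prove by induction on $k$ that the edges $u_l,v_l$ are within $MA\kappa d$ of $u,v$, for a constant $M=M(K)$ chosen below. For the initial front this follows from \eqref{eq:closing}. Suppose that it holds before time $k$. By \eqref{eq:quad}, $u_k$ and $w_k$ are translates of $v_k$ by known vectors. As $v_k$ moves near $v$ along the circle $g_k^{s+1}=0$, the gaps $g_k^s$ and $g_k^{s+2}$ vary in the same direction at rates bounded away from zero, because
\[
\langle iv,u\rangle=\langle iv,w\rangle=\pm\tfrac{\sqrt3}2d^2.
\]
Thus \eqref{eq:transition} has a solution with $u_k,v_k,w_k$ within $CMA\kappa d$ of $u,v,w$. We must improve $CM$ to $M$. In what follows, the constants in error terms involving $E$ may depend on $M$.

Set
\[
P_k=\frac{\langle Z_k-k\zeta,v\rangle}{d^2}+\frac{\ep t_k^2}{2n},\qquad Q_k=\frac{\langle Z_k-k\zeta,u\rangle}{d^2}+\frac{\ep t_k^2}{2m},
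\]
and $\sigma=\ep(m^2+mn+n^2)/(mn)\asymp\ep$. Expanding the lengths of the edges and using \eqref{eq:lengths}, we get
\begin{align*}
g_k^{s+1}/d&=P_k-P_{k-n}+O(E),\\
g_k^{s}/d&=Q_k-Q_{k-m}+O(E),\\
g_k^{s+2}/d&=(P+Q)_k-(P+Q)_{k-m-n}-\sigma\big(t_k-\tfrac{m+n}2\big)+O(E).
\end{align*}

Let $\bar P$ be the $n$-periodic sequence that equals $P$ on $(k^--n,k^-]$, and put
\[
G_k=\bar P_k-\bar P_{k-m},\qquad\Gamma_k=\sigma\big(t_k-\tfrac{m+n}2\big)-G_k.
\]
For $k\le k^-$, let $\bar Q$ be the $m$-periodic sequence that equals $Q$ on $(k^--m,k^-]$. For $k>k^-$, define $\bar Q$ by \eqref{eq:maxplus}. Let $H$ and $S$ be its differences, as in Lemma~\ref{lem:maxplus}.

The gaps of the initial front vanish, so $P-\bar P$ and $Q-\bar Q$ are $O(E)$ on $(k^--m-n,k^-]$. Afterwards, \eqref{eq:transition} gives $P_k=P_{k-n}+O(E)$, hence $|P-\bar P|\le CAnE$. It then shows that $Q$ satisfies \eqref{eq:maxplus} up to an error $O(AnE)$. The right side of \eqref{eq:maxplus} is non-expanding in the supremum norm and looks back at least $m$ steps. Therefore
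\begin{equation}\label{eq:shadow}
|P_k-\bar P_k|+|Q_k-\bar Q_k|\le C(An)^2E=CA^4(n^2\kappa)\kappa=o(\kappa).
\end{equation}
Substituting in the definitions of $P$ and $Q$, we obtain for all edges constructed so far
\begin{equation}\label{eq:coords}
\begin{aligned}
\frac{\langle u_k-u,v\rangle}{d^2}&=G_k-\frac mn\ep t_k+O(\kappa),&\quad\frac{\langle u_k-u,u\rangle}{d^2}&=S_k-\ep t_k+O(\kappa),\\
\frac{\langle v_k-v,u\rangle}{d^2}&=H_k-\frac nm\ep t_k+O(\kappa),&\frac{\langle v_k-v,v\rangle}{d^2}&=-\ep t_k+O(\kappa).
\end{aligned}
\end{equation}
For small $\ep_*$, the constants here do not depend on $A$, $B$ or $M$.

Apply \eqref{eq:coords} to the initial front. The sequence $G$, and the sequence $H$ on $k\le k^-$, are periodic with mean zero. Each is bounded by its oscillation, so
\begin{equation}\label{eq:G}
|G_k|\le C(\oa+\kappa),\qquad|H_k|\le C(\ob+\kappa)\ \text{ for }k\le k^-.
\end{equation}
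Both are at most $\eta:=CB\kappa$. If $A/B$ is large, then $\Gamma_k\le-\eta\le H_{k-m}$ for $k\le k^-$. So $\bar Q$ satisfies \eqref{eq:maxplus} on all of $\Z$, and Lemma~\ref{lem:maxplus} applies. Part (a) gives $|H_k|+S_k\le CA\kappa$ for $k\le k^+$. By \eqref{eq:coords}, $u_k,v_k$ are within $CA\kappa d$ of $u,v$, with $C$ independent of $M$. Taking $M\ge C$ closes the induction.

Finally, $T_0\le CBn^2$. For large $A/B$, parts (b) and (c) of Lemma~\ref{lem:maxplus} therefore apply to the last $m+n$ times $k\le k^+$. By (b) and \eqref{eq:shadow}, $g^s_k>0$ at these times, and hence $g_k^{s+2}=0$. We thus have an $(s+1)$-front, whose edges are the last $m+n$ vectors $v_k$ and the last $n$ vectors $w_k$. By (c) and the second line of \eqref{eq:coords}, these $v_k$ differ from one another by $O(\kappa d)$, so $\oa'\le C\kappa$. The lengths of these $w_k$ differ by $O(\kappa d)$, and \eqref{eq:shadow} gives
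\[
\frac{\langle w_k-w,v\rangle}{d^2}=G_k-\frac{m+n}{n}\ep t_k+O(\kappa).
\]
The angle between $w$ and $v$ is $\pi/3$, so \eqref{eq:G} yields $\ob'\le C(\oa+\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:cone}

On the cone the role of $\kappa$ is played by the constant $\omega$, and \eqref{eq:shadow} is not available. Instead we solve the transitions exactly. We unroll the cone by $X=e^{-i\omega z}$, so that $|X|=e^{\omega\im z}$ is the distance to the apex and $D=1/(\omega|X|)$. All constants in this section are absolute, and $m=F_s$, $n=F_{s+1}$ with $s\ge1$.

\begin{defn}
A \emph{convex $s$-net} is a map $X:\Z^2\to\C$ such that $X(p+n,q-m)=e^{i\omega}X(p,q)$ and
\[
X(p,q)-X(p-1,q)=e^{i(\gamma_p+2\pi/3)},\qquad X(p,q)-X(p,q-1)=e^{i\theta_q}.
\]
Here $(\gamma_p)$ is non-decreasing with $\gamma_{p+n}=\gamma_p+\omega$, and $(\theta_q)$ is non-increasing with $\theta_{q-m}=\theta_q+\omega$. The site $(p,q)$ carries the number $k=mp+nq$.
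\end{defn}

\begin{lem}\label{lem:merge}
Every convex $s$-net $X$ has a modification $\wt X:\Z^2\to\C$, with $\wt X(p+n,q-m)=e^{i\omega}\wt X(p,q)$ and the following properties. Let $U,V,W$ be the increments of $\wt X$ into $(p,q)$ from $(p-1,q)$, $(p,q-1)$ and $(p-1,q-1)$, respectively.

\noindent
{\rm(a)} $V=e^{i\theta_{p,q}}$, where $\theta_q\le\theta_{p,q}\le\max(\theta_q,\gamma_p)$.

\noindent
{\rm(b)} If $\gamma_p\le\theta_q$, then $\wt X(p,q)=X(p,q)$, $U=e^{i(\gamma_p+2\pi/3)}$ and $W=U+e^{i\theta_q}$. If $\gamma_p\ge\theta_q$, then $W=e^{i(\gamma_p+\pi/3)}$ and $U=W-e^{i\theta_{p-1,q}}$.

\noindent
{\rm(c)} There is a convex $(s+1)$-net $X'$ such that $\wt X(p,q)$ is the complex conjugate of $X'(q-p,p)$ whenever $\gamma_p\ge\theta_{q-1}$. These two sites carry the same number.
\end{lem}

\begin{proof}
Row $p$ is obtained from row $p-1$ by inserting the direction $\gamma_p$ at its place in the decreasing order. That is, set $\theta_{p,q}=\theta_q$ when $\gamma_p\le\theta_q$, and in general
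\[
\theta_{p,q}=\operatorname{median}\{\theta_{p-1,q},\ \gamma_p,\ \theta_{p-1,q-1}\}.
\]
The two prescriptions are consistent. By induction, $\theta_{p,q}$ is non-increasing in $q$, satisfies the bounds in (a), and obeys $\theta_{p+n,q-m}=\theta_{p,q}+\omega$. Define
\[
V_{p,q}=e^{i\theta_{p,q}},\qquad W_{p,q}=e^{i\max(\theta_{p-1,q},\gamma_p)}+e^{i(\gamma_p+2\pi/3)}.
\]
Checking the three possible positions of $\gamma_p$ relative to $\theta_{p-1,q}\le\theta_{p-1,q-1}$, we find
\[
V_{p,q}+W_{p,q-1}=W_{p,q}+V_{p-1,q-1}.
\]
So these are the increments of a map $\wt X$. They agree with those of $X$ where $\gamma_p\le\theta_q$, and we normalize $\wt X=X$ there. The equivariance follows, and so does (b), since $1+e^{2\pi i/3}=e^{\pi i/3}$.

Where $\gamma_p\ge\theta_{q-1}$, we have $\theta_{p,q}=\theta_{p-1,q-1}$. In that region $\theta_{p,q}=\vartheta_{q-p}$, for a non-increasing sequence with $\vartheta_{l-m-n}=\vartheta_l+\omega$. This proves (c), with $\gamma'_p=-\vartheta_p-2\pi/3$ and $\theta'_q=-\gamma_q-\pi/3$. The numbers agree because $n(q-p)+(m+n)p=mp+nq$.
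\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: construction.} Let $Z_0=z_0$, and let $Z_1=Z_0+\frac12+ih$, with $h>0$, be at distance one from it on the cone. Take $X(0,0)$, $X(0,1)$, $X(1,0)$ to be the unrolled images of $Z_0$, $Z_1$, $Z_1-1$. These extend to a convex $1$-net, since for $m=n=1$ monotonicity is automatic. Repeated use of Lemma~\ref{lem:merge} gives a convex $s$-net for every $s$. The nets of even order enter through their mirror images, and we write the formulas for odd $s$.

Monotonicity gives $\gamma_p=\gamma_0+\omega p/n+O(\omega)$ and $\theta_q=\theta_0-\omega q/m+O(\omega)$. The angle of the rhombus at a site numbered $k$ is therefore
\[
\frac{2\pi}3+\gamma_p-\theta_q=\frac{2\pi}3+\frac{\omega(k-k_s)}{mn}+O(\omega)
\]
for some real $k_s$. So $\wt X$ agrees with the $s$-net for $k\le k_s-Cn^2$, and with the reflected $(s+1)$-net for $k\ge k_s+Cn^2$. The angle of the latter starts at $\pi/3+O(\omega)$, which implies $k_{s+1}-k_s\asymp n^2/\omega$. The successive modifications thus fit together into one pattern, defined for all $k\ge0$.

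\emph{Step 2: comparison with the lattice.} Consider the part of the pattern given by the $s$-net and the transition that ends it. By Lemma~\ref{lem:merge}(a),(b), the increments $U,V$ change by $O(\omega)$ when $p,q$ change by $O(n)$. They have length $1+O(\omega)$, and their angle is within $O(\omega)$ of $[\pi/3,2\pi/3]$. Summing them from $(p,q)$ to $(p+n,q-m)$ gives
\[
(e^{i\omega}-1)\wt X=nU-mV+O(\omega n).
\]
In particular $|\wt X|\asymp n/\omega$, so we can define $Z=(i/\omega)\log\wt X$ by continuity along edges. Its increments are
\[
u=\frac{iU}{\omega\wt X}(1+O(\omega)),\qquad v=\frac{iV}{\omega\wt X}(1+O(\omega)).
\]
They have length $D(1+O(\omega))$ and satisfy $nu-mv=-1+O(\omega)$. Hence they are within $O(\omega D)$ of $\ell_s(\zeta(D))$ and $\ell_{s+1}(\zeta(D))$.

The difference $Z(p+n,q-m)-Z(p,q)$ is close to $-1$ and congruent to $-1$ mod $2\pi/\omega$, so it equals $-1$. We may therefore write $Z(p,q)=Z_k-pF_{s-2}-qF_{s-1}$. A lattice vector $\lambda$ is a sum of $O(|\lambda|/D)$ basis vectors and their negatives. Consequently, for integers $j\ge-k$ and $l$,
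\begin{equation}\label{eq:bilip}
|Z_{k+j}-l-Z_k-\lambda|\le C\omega|\lambda|\qquad\text{if }\lambda=j\zeta(D_k)-l,\ |\lambda|\le10.
\end{equation}
This gives part (i) of Definition~\ref{def:follow}. By iteration it also gives $\im(Z_{k+j}-Z_k)\ge2$ for all $j\ge3D_k^{-2}$.

\emph{Step 3: contacts.} Between the places where the angles of the $s$-net and of the $(s+1)$-net reach $\pi/2$, Step 2 and Proposition~\ref{ppn:lattice}(c) show that a contact or overlap can occur only along $U$, $V$ or $W$. By Lemma~\ref{lem:merge}, $|V|=1$. If $\gamma_p\le\theta_q$, then $|U|=1$ and $|W|\ge1$. Otherwise $|W|=1$ and $|U|\ge1$, because $\theta_{p-1,q}\le\gamma_p$. Both inequalities are strict when $|D_k/d_s-1|\ge C\omega$. So the disks do not overlap, and parts (ii) and (iii) of Definition~\ref{def:follow} hold.

\emph{Step 4: identification.} First let $s=1$. As long as $\gamma_p\le\theta_q$, the rhombi are symmetric about generators of the cone, and $\re(Z_k-Z_{k-1})=1/2$. Once $\gamma_p>\theta_q$, we have $\gamma_p>\theta_{p-1,q}$, because $\gamma_p>\gamma_{p-1}$. Then $|U|>1=|V|$, which means $\re(Z_k-Z_{k-1})<1/2$. Above the level of a given center, the distance to it increases with the height and with the angular separation. So the arguments for phases $1$ and $2$ in Step 4 of the proof of Theorem~\ref{thm1} apply unchanged. Up to one reflection, the stack thus begins with $Z_0,\dots,Z_{k'}$, where $D_{k'}=(1+O(\omega))d_2$. By Step 2, all the remaining centers are higher.

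We claim that every point $z$ with $\im z\ge\im Z_{k'}$ that is not a center is at distance less than one from a strictly lower center. Let $Z_k$ be a center nearest to $z$ in $\C/\Z$, and choose the lift of $z$ nearest to it. Then $|z-Z_k|\le2$, and \eqref{eq:bilip} improves this to $|z-Z_k|\le2D_k$. Put $D=\min(D_k,d_2)$. If $\dist(z-Z_k,\Lambda(D))\ge C'\omega D$, with $C'$ large, then the claim follows from \eqref{eq:cover} and \eqref{eq:bilip}. Otherwise $z=Z_l+e$ mod $1$, for some $l$ and $0<|e|\le C\omega D$. If $\im e>0$, then $Z_l$ is the required center. If $\im e\le0$, then \eqref{eq:opposed} shows that $z$ is at distance less than one from one of the two lower centers that disk $l$ touches. This proves the claim.

Now suppose that the disks placed so far are the lowest disks of the pattern. A lowest remaining center is admissible by Step 3. By the claim, any point that is not a center and is no higher than this one is inadmissible. By induction the stack enumerates the pattern in order of height.
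\end{proof}

\begin{problem}
How fast may the disks shrink? We do not know whether the exponent $4$ in Assumption~(S) is needed for convergence to the golden angle. Theorem~\ref{thm2} suggests that the exponent $2$ suffices for the Fibonacci counts on the cylinder. For diameters that vanish at a finite height, Remark~\ref{rmk:finite} gives arbitrarily many Fibonacci transitions when the decrease is slow, but we do not know whether they continue indefinitely.
\end{problem}

\appendix
\section{}

\begin{proof}[Proof of Proposition \ref{ppn:lattice}]
(a) The identity $F_sF_{s-1}-F_{s+1}F_{s-2}=(-1)^s$ gives $nu-mv=(-1)^s$ and shows that $u,v$ is a basis. Taking the squared length of this relation, and its scalar products with $u$ and $v$, gives three of the formulas \eqref{eq:lattice}. The fourth equates two expressions for the area of a fundamental cell. The two circles that define $\zeta_s(D)$ meet off the real axis when $n-m<1/D<n+m$. Since $d_{s-1}^{-2}=m^2-mn+n^2$, this includes the interval in question, and $\psi$ runs from $\pi/3$ to $2\pi/3$. Finally,
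\[
|d\psi/d\log D|=D^{-2}/(mn\sin\psi)\in[1,C].
\]

(b) At $D=d_s$ the vector $\ell_{s+2}(\zeta_s(D))=u+v$ also has length $D$, so $\zeta_s(d_s)=\zeta_{s+1}(d_s)$. From $u=(-1)^s/(n-me^{\pm i\psi})$ we get $|du/d\psi|=mD^2$, hence $|d\zeta/d\psi|=D^2$. Moreover $|\zeta(D)-F_{s-1}/n|=D/n$ and $|F_{s-1}/n-\zeta_\infty|\le n^{-2}$.

(c) For integers $a,b$ we have $|au+bv|^2\ge D^2(a^2+b^2-|ab|)$. This is at least $3D^2$ unless $|a|,|b|\le1$.

(d) Here either $s\ge3$ and $m/n\ge3/5$, or $s=2$ and $\psi=2\pi/3$. In both cases $m-n\cos\psi\ge n/10$. By \eqref{eq:lattice}, the vectors $u,v$ point upwards on opposite sides of the vertical, in directions bounded away from the vertical and the horizontal. This gives \eqref{eq:opposed}.

For \eqref{eq:cover}, rescale so that $D=1$. Write $z=\lambda_0+e$, where $\lambda_0$ is a lattice point and $|e|=r$. If $r$ is less than a small constant, then by \eqref{eq:opposed} one of $\lambda_0$, $\lambda_0-u$, $\lambda_0-v$ works. For larger $r$ we use compactness. It suffices to consider unit vectors $u,v$ with the above bounds on their directions, with angle in $[\pi/3,2\pi/3]$ and with $\frac12\im v\le\im u\le\im v$, and to show that every non-lattice point $z$ is at distance less than one from a strictly lower lattice point.

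By translation, let $z=au+bv$ with $a,b\in[0,1]$. If $|z|<1$, take $\lambda=0$. Otherwise $\im z>\im u$, because the direction of $z$ lies between those of $u$ and $v$, and $z\notin\{u,v\}$. If $a\ge b$, then $z$ lies in the triangle with vertices $0,u,u+v$ and is not a vertex. So $|z-u|<1$, and we take $\lambda=u$. If $a<b$, then likewise $|z-v|<1$, and we take $\lambda=v$ provided that $\im z>\im v$. In the remaining case $a>0$ and $a/2+b\le1$, whence
\[
(1-a)|z|^2+a|z-u|^2=a(1-a)+b^2\le1-\tfrac34a^2<1.
\]
As $|z|\ge1$, this forces $|z-u|<1$, and we take $\lambda=u$.
\end{proof}

\end{document}
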